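\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\pl}{\mathfrak{v}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Packing measure of sums of Cantor sets]{On the packing measure of sums of Cantor sets without resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 28A80; Secondary 28A78, 11J86, 11J87}

\begin{abstract}
Let $C_a$ be the central Cantor set with contraction ratio $a\in(0,1/2)$. Suppose that $\log a/\log b$ is irrational and that $s=\dim C_a+\dim C_b<1$. Then $C_a+C_b$ is known to have dimension $s$ and zero $s$-dimensional Hausdorff measure. Nazarov, Peres and Shmerkin asked whether its $s$-dimensional packing measure is positive. We prove that it is for all rational $a$ and $b$, and more generally for all algebraic $a$ and $b$ that are not roots of a polynomial with coefficients in $\{0,\pm1,\pm2\}$. The same conclusion holds for $C_a+tC_b$ for every real $t\neq0$. The proof combines a count of overlaps, based on the Subspace Theorem and linear forms in logarithms, with a differential inequality for entropy.
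\end{abstract}

\keywords{Sums of Cantor sets, packing measure, projections, Subspace Theorem.}
\maketitle

\section{Introduction}

For $a\in(0,1/2)$, the \emph{central Cantor set} with ratio $a$ is
$$C_a:=\Big\{(1-a)\sum_{i=0}^\infty\omega_ia^i:\omega_i\in\{0,1\}\Big\}.$$
Its dimension is $d_a:=\log2/\log(1/a)$. The arithmetic sum $C_a+tC_b$ is a scaled orthogonal projection of $C_a\times C_b$, so its dimension is at most
$$s:=d_a+d_b.$$
Peres and Shmerkin \cite{PS} proved that if $\log a/\log b$ is irrational, then this dimension equals $\min\{s,1\}$ for every $t\neq0$. Related statements hold for general invariant sets \cite{HS}, and for the correlation and $L^q$ dimensions of the natural measures \cite{NPS,Shm}.

Suppose that $s<1$. These theorems say that overlaps reduce the covering number of the sum at scale $r$ by at most a factor $r^{o(1)}$. They do not say whether more than a constant factor is lost. The overlaps do have an effect, since Ero\u{g}lu \cite{Ero} showed that $C_a+C_b$ has zero $s$-dimensional Hausdorff measure. The packing measure $\mathcal P^s(C_a+C_b)$ is easily seen to be finite. Nazarov, Peres and Shmerkin \cite[Section 5]{NPS} asked whether it is positive when $\log a/\log b$ is irrational.

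We answer this question under the following hypothesis.
\begin{itemize}
\item[(H)] The numbers $a$ and $b$ are algebraic, and neither is a root of a non-zero polynomial with coefficients in $\{0,\pm1,\pm2\}$.
\end{itemize}
No rational number in $(0,1/2)$ is a root of such a polynomial, and neither is any number in $(0,1/3]$. Let $N_r(A)$ be the least number of intervals of length $r$ that cover $A$. We prove two theorems.

\begin{theorem}\label{main}
Let $a,b\in(0,1/2)$ satisfy {\rm(H)}. Suppose that $\log a/\log b$ is irrational and $s<1$. Then
$$0<\mathcal P^s(C_a+tC_b)<\infty\quad\textrm{for every real }t\neq0.$$
\end{theorem}

\begin{theorem}\label{cover}
Let $a,b$ be as in Theorem \ref{main}. For each compact subset of $\mathbb R\setminus\{0\}$ there exists $C>0$ such that, for every $t$ in this set,
\begin{enumerate}
\item $N_r(C_a+tC_b)\geq r^{-s}/C$ for arbitrarily small $r$;
\item $N_r(C_a+tC_b)\geq r^{-s}/(\log\log\log(1/r))^{C}$ for all sufficiently small $r$.
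\end{enumerate}
\end{theorem}

In particular, the question has a positive answer for all rational parameters. We do not settle it for transcendental parameters, or for the algebraic numbers in $(1/3,1/2)$ that (H) excludes.

The closest earlier result is due to Peres, Simon and Solomyak \cite{PSS}. Their projection theorem gives $\mathcal P^s(C_a+tC_b)>0$ for almost every $t$, but says nothing about a given $t$ such as $t=1$. Exceptions to theorems of this type do occur: Orponen \cite{Orp} found self-similar sets with no dimension drop and zero packing measure. Theorem \ref{main} also contrasts with the case $s>1$, where the natural measure on $C_{1/4}+tC_{1/3}$ is singular for a residual set of $t$ \cite{NPS}.

A similar passage from dimension to measure was recently made for rational Bernoulli convolutions by Cheng, Fang, Ma and Zhang \cite{CFMZ}. Like them, we use the Subspace Theorem to show that a long sparse pattern has many more than logarithmically many non-zero entries. They go on to add shifted copies of a pattern. This is not available with two independent ratios, because a shift changes $t$. Instead we compare patterns that start at different scales, and show that overlaps are governed by a very small set of scales. We then add a little noise to the digits, and show that removing it removes nearly all the remaining ambiguity.

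Several familiar ideas enter the proof. Lemma \ref{baker pair} is a gap argument of the kind used by Stewart \cite{Ste}. The exceptional scales are counted in the manner of Erd\H{o}s and Kahane (see \cite{Sixty}). The bookkeeping in Lemma \ref{decoding} resembles the energy--entropy argument of Fr\"ohlich and Spencer \cite{FS}. Differentiating a conditional entropy in a noise parameter is standard in coding theory \cite{MMU}.

Section \ref{prelim} contains notation and the Diophantine results we quote. In Section \ref{relations} we study sparse approximate relations between powers of $a$ and $b$. We use these in Section \ref{overlaps} to count overlaps. Section \ref{entropy} contains the entropy argument, and the two theorems are proved in Section \ref{proofs}. Section \ref{final} gives examples and open questions.

\section{Notation and preliminaries}\label{prelim}

\subsection{Notation}
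From now on $a$ and $b$ are as in Theorem \ref{main}. We may assume that $b<a$, and then $b<1/4$ because $s<1$. Since $C_b$ is symmetric, $C_a+tC_b$ is a translate of $(1-a)\Gamma_\tau$, where $\tau=|t|(1-b)/(1-a)$ and
$$\Gamma_\tau:=\Big\{\sum_{i\geq0}\omega_ia^i+\tau\sum_{i\geq0}\omega_i'b^i:\omega_i,\omega_i'\in\{0,1\}\Big\}.$$
All constants may depend on $a$ and $b$. In Sections \ref{prelim}--\ref{entropy} none of them depends on $\tau$.

To each of the numbers $a^i$ and $\tau b^i$, $i\in\mathbb Z$, we attach a \emph{site} $j$, and we denote the number by $\rho_j$. We speak of $a$-sites and $b$-sites. The \emph{level} of $j$ is the integer $k$ with $a^{k+1}<\rho_j\leq a^k$. Each level has one $a$-site and at most one $b$-site. For each of the two types of site,
\begin{equation}\label{tail}
\sum_{\textrm{level of }j\,\geq\,k}\rho_j\leq2a^k.
\end{equation}
Let $\tau_ka^k$ be the largest number $\tau b^i$ not exceeding $a^k$. Then $\tau_k\in(b,1]$, and $\log\tau_k\equiv\log\tau-k\log a$ modulo $\log b$.

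Intervals of levels consist of integers, and $|I|$ is the number of levels in $I$. A \emph{word} $D$ on $I=[k,n)$ assigns an integer $D_j$ to each site with level in $I$. A word or polynomial is \emph{$q$-bounded} if its entries or coefficients are integers of modulus at most $q$. We write $|D|$ for the number of non-zero entries of $D$, and $D[J]$ for its restriction to an interval $J$. Let $u(D)$ and $v(D)$ be the sums of $D_j\rho_j$ over the $a$-sites and the $b$-sites respectively. Thus
\begin{equation}\label{poly}
u(D)=a^kP(a),\qquad v(D)=a^k\tau_kQ(b),
\end{equation}
where $P$ and $Q$ have degree less than $|I|$ and have the entries of $D$ as coefficients. The \emph{value} of $D$ is $z(D):=(u(D),v(D))$, and $\pi(D):=u(D)+v(D)$. By (H), a non-zero $2$-bounded word has non-zero value.

A word on $[k,n)$ is \emph{admissible} if it is $2$-bounded and $|\pi(D)|\leq16a^n$. By \eqref{tail}, initial segments of admissible words are admissible.

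\subsection{Preliminaries}

\subsubsection{Weighted counts of overlaps}
For $0\leq\theta\leq1/6$ put
$$w_\theta(0)=1,\qquad w_\theta(\pm1)=\tfrac12+\theta,\qquad w_\theta(\pm2)=\theta,$$
and let $w_\theta$ vanish at all other integers. The \emph{weight} of a word is $w_\theta(D):=\prod_jw_\theta(D_j)$. If $\theta<\theta'$, then $w_\theta(D)\leq e^{-\gamma|D|}w_{\theta'}(D)$ for some $\gamma>0$. Let $E_\theta(I)$ be the total weight of the admissible words on $I$. Let $E_\theta^*(\ell)$ be its supremum over all $\tau$ and all $I$ with $|I|\leq\ell$.

\begin{lemma}\label{weights}
Let $I=[k,n)$.
\begin{enumerate}
\item The words on $I$ with a given value have total weight at most $1$.
\item For any $y$, the words on $I$ with $|\pi(D)-y|\leq16a^n$ have total weight at most $4E_\theta(I)$.
\item If $k<k'<n$, then $E_\theta(I)\leq4E_\theta([k,k'))E_\theta([k',n))$.
\end{enumerate}
\end{lemma}

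\begin{proof}
Choose $x\in[0,1]$ with $\theta=x/(2+2x+2x^2)$. Let $X,X'$ be words with independent entries equal to $0,1,2$ with probabilities proportional to $1,1+x,x$. Then
\begin{equation}\label{auto}
w_\theta(D)=\mathbb P(X-X'=D)/\mathbb P(X=X').
\end{equation}
By Cauchy--Schwarz and (H), $\mathbb P(z(X)-z(X')=z_0)\leq\mathbb P(z(X)=z(X'))=\mathbb P(X=X')$. This gives (1).

Partition $\mathbb R$ into cells of length $16a^n$, and let $p_i$ be the probability that $\pi(X)$ lies in the $i$-th cell. The event $|\pi(X-X')-y|\leq16a^n$ allows at most four values for the difference of the two cell indices. Its probability is therefore at most $4\sum p_i^2\leq4\,\mathbb P(|\pi(X-X')|\leq16a^n)$. This gives (2). For (3), fix the initial segment and apply (2).
\end{proof}

\subsubsection{Diophantine approximation}
Let $\mathbb K=\mathbb Q(a,b)\subset\mathbb R$. Fix a positive integer $q_0$ such that $q_0a^{\pm1}$ and $q_0b^{\pm1}$ are algebraic integers. Let $S$ consist of the archimedean places of $\mathbb K$ and the places dividing $q_0$, normalised so that the product formula holds. Then $a$, $b$ and $q_0$ are $S$-units.

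Suppose that $P$ is $4$-bounded of degree less than $g$, that $x\in\{a,b\}$, and that $P(x)\neq0$. Then $P(x)$ has logarithmic Weil height $O(g)$, so
\begin{equation}\label{liouville}
\big|\log|P(x)|_\pl\big|=O(g)\quad\textrm{for all }\pl\in S.
\end{equation}
Since $a$ and $b$ are multiplicatively independent, the $S$-unit theorem gives $c>0$ with
\begin{equation}\label{indep}
\max_{\pl\in S}\big|\log|a^ib^{i'}|_\pl\big|\geq c(|i|+|i'|)\quad\textrm{for all }i,i'\in\mathbb Z.
\end{equation}

We quote two theorems. For the first, see also \cite[Theorem 9.1]{Wal}. The second is a consequence of the Subspace Theorem.

\begin{theorem}[Baker \cite{Bak}]\label{baker}
There exists $C>0$ with the following property. Let $\alpha\in\mathbb K$ be positive with logarithmic Weil height at most $g$, where $g\geq1$, and let $|i|,|i'|\leq B$. If $a^ib^{i'}\alpha\neq1$, then
$$\log|a^ib^{i'}\alpha-1|\geq-Cg\log(3+B/g).$$
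\end{theorem}

\begin{theorem}[Evertse {\cite[Theorem 2]{Eve}}]\label{evertse}
For all $n$ and $\varepsilon>0$ there exists $c>0$ with the following property. Let $x_1,\ldots,x_n$ be algebraic integers in $\mathbb K$ with no vanishing non-empty subsum, and let $\|x\|$ be the largest modulus of any of their conjugates. Then for each $\pl\in S$,
$$|x_1+\cdots+x_n|_\pl\prod_{l=1}^n\prod_{\pl'\in S}|x_l|_{\pl'}\geq c\,\|x\|^{-\varepsilon}\max_l|x_l|_\pl.$$
\end{theorem}

A \emph{$g$-term with exponent $(i,i')$} is a non-zero number $a^ib^{i'}P(a)Q(b)$, where $i,i'\geq0$ and $P,Q$ are $4$-bounded of degree less than $g$.

\begin{lemma}\label{terms}
There exists $C_E>0$ such that, for all $N$ and $A$, the following holds when $g$ is sufficiently large. Let $x_1,\ldots,x_n$ be $g$-terms with exponents at most $Ag$, where $n\leq N$.
\begin{enumerate}
\item If no non-empty subsum vanishes, then $|\sum x_l|\geq e^{-C_ENg}\max|x_l|$.
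\item If $\sum x_l=0$ and no proper non-empty subsum vanishes, then any two of the exponents differ by at most $C_ENg$ in each coordinate.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiply the terms by the $S$-unit $q_0^{2\lceil A+1\rceil g}$ and apply Theorem \ref{evertse} with $\varepsilon=1/(A+1)$. By \eqref{liouville} and the product formula, we obtain $|\sum x_l|_\pl\geq e^{-O(Ng)}\max|x_l|_\pl$ for every $\pl\in S$ and all large $g$. The implied constant depends only on $a$ and $b$. This proves (1). For (2), apply this inequality with each term omitted in turn. It gives $\log|x_l/x_{l'}|_\pl=O(Ng)$ for all $l,l'$ and $\pl\in S$. Now use \eqref{liouville} and \eqref{indep}.
\end{proof}

\section{Sparse relations}\label{relations}

A \emph{relation at $k$ of length $\ell$} is a $4$-bounded word $R$ on $[k,k+\ell)$ such that $|\pi(R)|\leq32a^{k+\ell}$ and every non-empty initial segment of $R$ has non-zero value. Non-empty initial segments of relations are relations. In this section we show that few levels carry a sparse relation.

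\begin{lemma}\label{baker pair}
There exists $C_B>0$ with the following property. Let $g\geq1$ and $K\geq C_B$. Let $R$ and $R'$ be $4$-bounded words on $[k,k+g)$ and $[k',k'+g)$ with non-zero values, such that $|\pi(R)|\leq32a^{k+Kg}$ and $|\pi(R')|\leq32a^{k'+Kg}$. Then
$$|k-k'|\leq C_Bg\quad\textrm{or}\quad|k-k'|\geq ge^{K/C_B}.$$
\end{lemma}

\begin{proof}
Let $(u,v)$ and $(u',v')$ be the two values. By \eqref{liouville}, $\max\{|u|,|v|\}\geq a^ke^{-O(g)}$, and similarly for $R'$. If $C_B$ is large, both $-v/u$ and $-v'/u'$ are therefore within $e^{-Kg/2}$ of $1$. By \eqref{poly}, their quotient is $a^{k'-k}b^i\alpha$, where $|i|\leq|k-k'|+1$ and $\alpha$ has height $O(g)$. If the quotient equals $1$, then \eqref{indep} gives $|k-k'|=O(g)$. Otherwise Theorem \ref{baker} gives $K=O(\log(3+|k-k'|/g))$.
\end{proof}

\begin{lemma}\label{subspace pair}
There exists $C_S>0$ such that, for all $M\geq1$, $K\geq C_SM^2$ and $A\geq2$, the following holds when $\ell$ is sufficiently large. Call a relation of length $\ell$ \emph{light} if its non-zero entries lie in $M$ intervals of at most $\ell/K$ levels each.
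\begin{enumerate}
\item A light relation $R$ at $k$ satisfies $|u(R)|,|v(R)|\geq a^{k+\ell/4}$.
\item If there are light relations at $k$ and $k'$, then $|k-k'|\notin[2\ell,A\ell]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $g=\lceil\ell/K\rceil$, and take the $M$ intervals to be disjoint. Grouping entries by interval writes each of $u(R)/a^k$ and $v(R)/(a^k\tau_k)$ as a sum of at most $M$ $g$-terms.

(1) Among the first $\ell/8$ levels there is a run of at least $\ell/(20M)$ levels that meets none of the intervals. The initial segment before this run has non-zero value. Suppose that its first coordinate is non-zero; the other case is the same. Delete minimal vanishing subsums from $u(R)/a^k$ until none is left. If $C_S$ is large, Lemma \ref{terms}(2) shows that each deleted subsum lies on one side of the run. So some term before the run survives, and its modulus is at least $a^{\ell/8}e^{-O(g)}$. By Lemma \ref{terms}(1),
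$$|u(R)|\geq a^{k+\ell/8}e^{-O(Mg)}\geq2a^{k+\ell/4}.$$
The bound for $v(R)$ follows since $|\pi(R)|\leq32a^{k+\ell}$.

(2) Suppose that $2\ell\leq k'-k\leq A\ell$, and let $(u,v)$ and $(u',v')$ be the two values. Then
$$|uv'-u'v|=|u(u'+v')-u'(u+v)|=O(a^{k+k'+\ell}).$$
After division by $a^{2k}\tau_k$, each of $uv'$ and $u'v$ is a sum of at most $M^2$ $g$-terms. The exponent of $a$ is less than $\ell$ in the first sum and at least $2\ell$ in the second. For large $C_S$ we have $2C_EM^2g\leq\ell/10$, so a minimal vanishing subsum of $uv'-u'v$ uses terms from only one of the two sums. After deleting such subsums, the surviving terms of the first sum still add up to $uv'/(a^{2k}\tau_k)$. Lemma \ref{terms}(1) and part (1) now give
$$|uv'-u'v|\geq e^{-\ell/10}M^{-2}|uv'|\geq e^{-\ell/10}M^{-2}a^{k+k'+\ell/2}.$$
This is a contradiction for large $\ell$.
\end{proof}

We now measure how widely the entries of a word are spread. Let $R$ be a word on $[k,k+\ell)$ whose non-zero entries occupy the levels $y_1<y_2<\cdots$. Put $x_i=\log(y_i-k+1)$ and define the measure
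$$\sigma_R:=\sum_{i\geq2}\min\{1,x_i-x_{i-1}\}^{1/4}\,\delta_{x_i}.$$
Its total mass $\sigma(R)$ is at most $|R|$. The function $\min\{1,x\}^{1/4}$ is increasing and subadditive, so occupying more levels does not decrease $\sigma(R)$. For two words on the same interval,
\begin{equation}\label{subadd}
\sigma(D-D')\leq2\sigma(D)+\sigma(D')+2.
\end{equation}
To see this, consider the gaps between consecutive levels occupied by $D$ or $D'$. With at most two exceptions, each is a gap of $D'$, or is the first or last part of a gap of $D$.

\begin{lemma}\label{light}
For each sufficiently large integer $d$ there exists $r_0$ such that the following holds for $r\geq r_0$. Let $R$ and $R'$ be relations at $k$ and $k'$ of length at least $e^r$. Suppose that $\sigma_R$ and $\sigma_{R'}$ each give mass at most $d^2$ to $(r-d,r]$. Then:
\begin{enumerate}
\item the initial segment of $R$ of length $\ell=\lfloor e^r\rfloor$ has $|u|\geq a^{k+\ell/4}$;
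\item $|k-k'|\notin[2e^r,3e^{r+d}]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Among the points $x_i\in(r-d,r]$, at most $d^{10}$ satisfy $x_i-x_{i-1}\geq d^{-32}$. For the others, these differences add up to at most $d^{-24}d^2=d^{-22}$. The points $x_i\leq r-d$ come from the first $e^{r-d}$ levels. Hence the initial segments of length $\ell$ are light with $M=d^{10}+2$ and $K=d^{22}/2$. For large $d$ we have $K\geq C_SM^2$. Apply Lemma \ref{subspace pair} with $A=4e^d$.
\end{proof}

\begin{corollary}\label{pure}
Let $A>0$ and let $m$ be sufficiently large. If a relation $R$ at $k$ of length at least $m$ satisfies $|u(R)|\leq32a^{k+m}$, then $\sigma(R)\geq A\log m$.
\end{corollary}

\begin{proof}
By \eqref{tail}, the initial segment of any length $\ell\leq m$ has $|u|\leq40a^{k+\ell}$. By Lemma \ref{light}(1), $\sigma_R((r-d,r])>d^2$ for all large $r\leq\log m$. Hence $\sigma(R)\geq d\log m-O_d(1)$, and $d$ can be arbitrarily large.
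\end{proof}

Let $\chi(k,\ell)$ be the least value of $\sigma(R)$ over relations at $k$ of length $\ell$. If there is no such relation, put $\chi(k,\ell)=\infty$.

\begin{proposition}\label{count}
For every $\gamma>0$ there exists $C_\gamma$ such that, whenever $\ell\geq2$ and $|J|\leq\ell$,
$$\sum_{k\in J}e^{-\gamma\chi(k,\ell)}\leq C_\gamma(\log\ell)^5.$$
\end{proposition}

\begin{proof}
Fix a large even $d$, and put $r_1=r_0+2d$. For each $k\in J$ with $\chi(k,\ell)<\infty$, choose a minimising relation and let $\sigma_k$ be its measure. We give $k$ a code consisting of symbols, each of which has a price. The code is built using a decreasing integer $r$, initially $\lfloor\log\ell\rfloor$. The symbols determine $r$, and we maintain the property that levels with the same symbols so far are within $3e^r$ of each other. We stop when $r<r_1$.

Given $r\geq r_1$, look for the largest $q\in\{2d,4d,8d,\ldots\}$ with $q\leq r$ and $\sigma_k((r-q,r])\leq\sqrt q$.

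\smallskip
\noindent\textbf{Case 1. Such a $q$ exists.} Record $q$ and replace $r$ by $r-q/2$. If $2q>r$, call the step \emph{maximal} and let its price be $\log4$. Otherwise its price is $\log q$.

We check the required property. Two points $x_i<x_{i'}$ at distance at least $1$ satisfy $\sigma_k((x_i,x_{i'}])\geq1$. So the points $x_i$ meet at most $2\sqrt q+2$ of the intervals $(i,i+1]\subset(r-q,r]$ with $i\in\mathbb Z$. For two levels with the same symbols, there is therefore an interval $(i,i+\sqrt q/20]\subset(r-q,r-3q/4]$ containing no point of either relation. Apply Lemma \ref{baker pair} to their initial segments of length $g=\lfloor e^i\rfloor$, with $K=\lfloor e^{\sqrt q/20}\rfloor$. The two levels are within $3e^r\leq6ge^q<ge^{K/C_B}$ of each other. Hence they are within $C_Bg\leq e^{r-q/2}$.

\smallskip
\noindent\textbf{Case 2. No such $q$ exists.} Then $\sigma_k((r-2d,r])>\sqrt{2d}$. If this mass is at most $d^2$, record that fact at price $\log4$. By Lemma \ref{light}(2), applied with $r-d$, levels with the same symbols are then within $2e^{r-d}$. If the mass exceeds $d^2$, divide the current class into at most $2e^d$ parts of diameter at most $3e^{r-d}$. Record the part containing $k$ at price $\log(8e^d)$. In both situations replace $r$ by $r-d$, and put $q=d$.

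\smallskip
At each step the numbers $e^{-\textrm{price}}$ sum to at most $1$ over the possible symbols. The same therefore holds for complete codes. Each complete code is shared by $O(e^{r_1})$ levels.

It remains to bound the price of the code of $k$. A maximal step multiplies $r$ by at most $3/4$, so these steps cost at most $5\log\log\ell+O(1)$ in total. Any other step costs at most
$$2q^{-1/2}(\log q)\,\sigma_k((r-2q,r]),$$
where in Case 1 we use the maximality of $q$. Such a step decreases $r$ by at least $q/2$. So for each $q$, a point lies in at most four of the intervals $(r-2q,r]$. These steps therefore cost at most $\chi(k,\ell)\sum_{q=2^id}8q^{-1/2}\log q$ in total. This is at most $\gamma\chi(k,\ell)$ if $d$ is large.
\end{proof}

\section{Counting overlaps}\label{overlaps}

The aim of this section is the following estimate.

\begin{proposition}\label{annealed}
There exists $\theta_1>0$ such that the following holds for all large $L$, with $Z_0=\exp((\log L)^{1/15})$. From any interval of at most $L$ levels one can delete at most $Z_0$ levels so that every interval $J$ of remaining levels satisfies $E_{\theta_1}(J)\leq Z_0$.
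\end{proposition}

We begin with a lemma that will be used three times. Fix $\theta\geq0$ and $\gamma\in(0,1]$ such that
$$\wt w(D):=e^{20\gamma|D|}w_\theta(D)\leq w_{1/6}(D)\quad\textrm{for all }D.$$
Let $\wt E(\ell)$ be the supremum of the total $\wt w$-weight of the words on $[k,n)$ with $|\pi(D)-y|\leq16a^n$. Here the supremum is over $\tau$, $y$, and all intervals with $n-k\leq\ell$. Define $\wt B(\ell)$ in the same way using the condition $\|z(D)-z_0\|_\infty\leq16a^n$, where $z_0\in\mathbb R^2$.

Fix also an integer $m\geq5$ and a number $f\geq0$. A level $k$ is \emph{exceptional} if some $4$-bounded word $R$ on $[k,k+2m)$ satisfies
\begin{equation}\label{exc}
|R|\leq2f,\qquad|\pi(R)|\leq32a^{k+2m},\qquad|u(R)|\geq a^{k+m}.
\end{equation}
For a word $R$ on $[k,k+\ell)$ with $\ell\geq2m$, let $\kappa(R)$ be $\sigma(R)$ plus the number of non-zero entries of $R$ in $[k,k+2m)$. Let $\kappa(k,\ell)$ be the minimum of $\kappa(R)$ over relations at $k$ of length $\ell$. For an interval $I$ put
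$$\Theta(I):=\sum_{\substack{\ell\in\{2m,4m,8m,\ldots\}\\ \ell\leq|I|}}\ \max_{\substack{J\subset I\\ |J|\leq\ell}}\ \sum_{k\in J}e^{-\gamma\kappa(k,\ell)/3},$$
where $J$ ranges over intervals.

\begin{lemma}\label{decoding}
There exists $C_*=C_*(\gamma)$ with the following property. If $I$ contains no exceptional level and
$$C_*\big(\wt B(m)+e^{-\gamma f}\wt E(m)\big)\Theta(I)\leq1,$$
then $E_\theta(I)\leq C_*\wt E(2m)$. The same holds if, in all the definitions, we allow only words that vanish at every $b$-site.
\end{lemma}

\begin{proof}
The proof is the same in the two settings. Write $I=[k_0,n)$.

\smallskip
\noindent\textbf{Step 1. Canonical words.} Order the sites by level. Among the $2$-bounded words on an interval with a given value, take those with the fewest non-zero entries, and call the lexicographically first one \emph{canonical}. The restriction of a canonical word to a subinterval is canonical. Hence, if two canonical admissible words on $I$ first differ at level $k$, then their difference restricted to any $[k,k+\ell)\subset I$ is a relation.

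\smallskip
\noindent\textbf{Step 2. Breaks.} Let $G$ be canonical and admissible on $I$. Start with $x=k_0$. For $k=x,x+1,\ldots$, as long as $k\leq n-2m$, let $\ell(x,k)$ be the largest element of $\{2m,4m,\ldots\}$ not exceeding $\min\{2(k-x+m),n-k\}$. Among the canonical admissible words that agree with $G$ below level $k$, choose one whose restriction to $[k,k+\ell(x,k))$ minimises $\kappa$. Ties are resolved by a fixed order. If this word differs from $G$ at level $k$, call $k$ a \emph{break} and restart with $x=k+m$.

Let $k_1<\cdots<k_r$ be the breaks, let $\ell_i$ be the corresponding lengths, and let $G_i$ be the restriction of $G$ to $[k_i,k_i+\ell_i)$. By Step 1 and \eqref{subadd},
\begin{equation}\label{break cost}
3\kappa(G_i)+2\geq\kappa(k_i,\ell_i).
\end{equation}
The interval $I$ splits into the $r$ \emph{blocks} $[k_i,k_i+m)$, a \emph{final block} of fewer than $2m$ levels, and $r+1$ possibly empty \emph{stretches}. Given the breaks, the entries of $G$ on a stretch are determined by its earlier entries.

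We claim that
\begin{equation}\label{total cost}
\sum_i\kappa(G_i)\leq16|G|.
\end{equation}
Each level lies in at most two of the intervals $[k_i,k_i+2m)$, so it suffices to show that $\sum\sigma(G_i)\leq14|G|$. Let $y'<y$ be consecutive occupied levels of $G$. List the breaks with $k_i\leq y'<y<k_i+\ell_i$ in decreasing order, numbering them from $0$. Since $\ell_i\leq2(k_i-k_{i-1})$ for $i\geq2$, break number $p$ satisfies $y-k_i\geq(3/2)^p(y-y')$. For $p\geq1$ this gives $\log\frac{y-k_i+1}{y'-k_i+1}\leq3(2/3)^p$. So the pair $y',y$ contributes at most $1+\sum_{p\geq1}(3(2/3)^p)^{1/4}<14$, which proves the claim.

\smallskip
\noindent\textbf{Step 3. Carries.} Let $J=[k,k')\subset I$. Consider pairs $D,G$ of $2$-bounded words on $I$ with the same value and with prescribed entries below level $k$. Put
$$\zeta=z(D[J])-z(G[J]).$$
We claim that pairs with $|D[J]|+|G[J]|\leq N$ give at most $C(N+1)^C$ values of $\zeta$, for a constant $C$.

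Let $R_i$ be the entry of $D-G$ at the $a$-site of level $i$. The first coordinate of $\zeta$ is determined by
$$\beta:=\sum_{i<k'}R_ia^{i-k'}=-\sum_{i\geq k'}R_ia^{i-k'}.$$
At each finite place one of these two expressions is integral, so $\beta$ is an algebraic integer in $\mathbb Q(a)$. Let $\iota$ be an embedding of $\mathbb Q(a)$ in $\mathbb C$. If $|\iota a|\neq1$, one of the expressions shows that $\iota\beta$ is bounded. If $|\iota a|=1$, the first shows that $\iota\beta$ is within $2N$ of a prescribed number. So there are $O((N+1)^{\deg a})$ choices for $\beta$. The second coordinate is treated in the same way, and the claim follows.

Let $N(\zeta)$ be the least $N$ for which $\zeta$ occurs. Then $\sum_\zeta e^{-\gamma N(\zeta)}\leq C_1$ for some $C_1=C_1(\gamma)\geq1$.

\smallskip
\noindent\textbf{Step 4. Summation.} Let $D$ be admissible, and let $G$ be the canonical word with the same value. Let $f_i$ be the number of non-zero entries of $G$ in $[k_i,k_i+2m)$. Since $|G|\leq|D|$ and $\sum f_i\leq2|G|$, inequalities \eqref{break cost} and \eqref{total cost} give
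$$w_\theta(D)\leq\Big(\wt w(D)\,e^{-\gamma(|D|+|G|)}\prod_ie^{-\gamma f_i}\Big)\prod_ie^{1-\gamma\kappa(k_i,\ell_i)/3}.$$
Fix the breaks. We sum the bracket over the pairs $(D,G)$ one segment $J$ at a time, with the earlier entries of both words prescribed. By Step 3, at the cost of a factor $C_1$ we may fix $\zeta$. Then $D[J]$ determines $G[J]$, since the latter is canonical.

On a stretch $G[J]$ is known, and hence so is $z(D[J])$. By Lemma \ref{weights}(1) the total $\wt w$-weight is at most $1$. On the final block it is at most $\wt E(2m)$.

On the block at $k_i$, call $G[J]$ \emph{sparse} if, together with the prescribed entries, it extends to a canonical admissible word with at most $f$ non-zero entries in $[k_i,k_i+2m)$. The choices that are not sparse have $f_i>f$, and contribute at most $e^{-\gamma f}\wt E(m)$. The extensions of two sparse choices differ on $[k_i,k_i+2m)$ by a word $R$ satisfying the first two conditions of \eqref{exc}. As $k_i$ is not exceptional, $\|z(R)\|_\infty\leq2a^{k_i+m}$. By \eqref{tail}, the values of the sparse choices are within $10a^{k_i+m}$ of each other. So they contribute at most $\wt B(m)$.

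Finally we sum over $k_r,\ldots,k_1$ in turn. For given $x$ and $\ell$, the levels $k$ with $\ell(x,k)=\ell$ lie in two intervals of length at most $\ell$. Therefore
$$E_\theta(I)\leq C_1^2\wt E(2m)\sum_{r\geq0}\Big(2eC_1^2\big(\wt B(m)+e^{-\gamma f}\wt E(m)\big)\Theta(I)\Big)^r.$$
The lemma follows with $C_*=4eC_1^2$.
\end{proof}

Our first application involves only the $a$-sites. It starts from a property of the gaps of $C_a$. For a polynomial $P$, let $|P|$ be its number of non-zero coefficients.

\begin{lemma}\label{gaps}
There exist $\gamma_0,C_0>0$ such that $\sum_P2^{-|P|}e^{\gamma_0|P|}\leq C_0$ for all $m$ and $y$. Here the sum is over $1$-bounded $P$ of degree less than $m$ with $|P(a)-y|\leq16a^m$.
\end{lemma}

\begin{proof}
Put $\Delta=1/(1-a)$ and $\delta=1-a\Delta>0$. The set $\Delta C_a$ has convex hull $[0,\Delta]$ and gaps of length at most $\delta$. Its basic intervals of length $\Delta a^i$ are more than $2\delta a^i$ apart. It suffices to prove the lemma with $\delta/4$ in place of $16$.

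Let $\omega$ be uniform in $\{0,1\}^m$, and write $\omega^{(i)}=\sum_{l<i}\omega_la^l$. Call $\omega'$ a \emph{partner} of $\omega$ if $|\omega'^{(m)}-\omega^{(m)}-y|\leq\delta a^m/4$. There is at most one partner. Our sum is the expectation of $e^{\gamma_0|\omega'-\omega|}$ on the event that a partner exists.

Call $i$ \emph{active} if, for some $\omega'$, the number $\zeta=a^{-i}(\omega'^{(i)}-\omega^{(i)}-y)$ satisfies $\delta/2\leq|\zeta|\leq\Delta+\delta$. This depends only on $\omega_0,\ldots,\omega_{i-1}$. Every position at which $\omega$ differs from its partner is active.

Fix $q$ with $\Delta a^q<\delta/4$. Let $i\leq m-q$ be active, and suppose that $\zeta>0$. Because of the gap to the left of $\omega'^{(i)}$, there is no partner if
$$a^{-i}(\omega^{(m)}-\omega^{(i)})\in(\zeta-7\delta/4,\ \zeta-\delta/4).$$
The interval $[\zeta-3\delta/2,\zeta-\delta/2]$ has length $\delta$ and meets $[0,\Delta]$, so it meets $\Delta C_a$. Hence some choice of $\omega_i,\ldots,\omega_{i+q-1}$ rules out a partner. If $\zeta<0$, the gap to the right of $\omega'^{(i)}+\Delta a^i$ gives the same conclusion. So the probability that there is a partner with $|\omega'-\omega|\geq q(N+1)$ is at most $(1-2^{-q})^N$. The lemma follows.
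\end{proof}

\begin{lemma}\label{box}
For all sufficiently small $\theta$ there exists $C$ such that, for every $[k,n)$ and $z_0$, the words on $[k,n)$ with $\|z(D)-z_0\|_\infty\leq16a^n$ have total $w_\theta$-weight at most $C$.
\end{lemma}

\begin{proof}
The sum is a product of one factor for each type of site. Since $b<1/4$, distinct choices of entries in $\{0,1,2\}$ at the $b$-sites give values of $v$ at least $a^n$ apart. By \eqref{auto} and Cauchy--Schwarz, the factor for the $b$-sites is at most $33$.

Now allow only words vanishing at the $b$-sites. Lemma \ref{weights} still holds, so it suffices to bound $E_\theta(I)$ uniformly in $I$. Fix $\gamma$ with $20\gamma\leq\gamma_0$ and $e^{20\gamma}\leq1.1$. Then $\wt w\leq w_{1/6}$ for $\theta\leq1/10$. Take $f=0$, so that no level is exceptional. By Corollary \ref{pure}, $\kappa(k,\ell)\geq(9/\gamma)\log\ell$ for all large $\ell$. Hence $\Theta(I)\leq1/m$ for all large $m$. Fix such an $m\geq2C_*(C_0+1)$. With $m$ fixed, Lemma \ref{gaps} gives $\wt B(m)\leq\wt E(m)\leq C_0+1$ for all sufficiently small $\theta$. Lemma \ref{decoding} now gives $E_\theta(I)\leq C_*\wt E(2m)$ for every $I$.
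\end{proof}

From now on we use both types of site. Fix $\theta_0\in(0,1/6]$ so small that Lemma \ref{box} holds and $s':=s\log(2+4\theta_0)/\log2<1$. The next lemma adapts the argument of \cite{NPS}.

\begin{lemma}\label{pressure}
We have $\log E^*_{\theta_0}(\ell)=o(\ell)$.
\end{lemma}

\begin{proof}
Fix $m$. By \eqref{poly}, $E_{\theta_0}([k,k+m))\leq e_m(\tau_k)$, where
$$e_m(x):=\sum_{P,Q}w_{\theta_0}(P)w_{\theta_0}(Q)\,\mathbf 1\{|P(a)+xQ(b)|\leq16a^m\}.$$
The sum is over polynomials with $\deg P<m$ and $\deg Q<m\log a/\log b$. These pairs are the words on $[0,m)$ for $\tau=1$.

Put $\mu=\max\{|P(a)|,|Q(b)|\}$. The set of $x\in(b,1]$ to which the pair contributes has length $O(\min\{1,a^m/\mu\})$. For $0\leq i\leq m$, apply Lemma \ref{box} to the first $i$ levels and sum freely over the others. This shows that the pairs with $\mu\leq4a^i$ have total weight $O(a^{-s'(m-i)})$. Therefore
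$$\int_b^1e_m(x)\,dx=O\Big(\sum_{i=0}^ma^{(1-s')(m-i)}\Big)=O(1),$$
uniformly in $m$.

The function $e_m$ is a step function, and $i\mapsto\log\tau_{k+im}$ is an orbit of an irrational rotation. So for large $N$ the average of $e_m(\tau_{k+im})$ over $0\leq i<N$ is at most a constant $C$ independent of $m$, uniformly in $k$ and $\tau$. By Lemma \ref{weights}(3) and the inequality of the means, $E_{\theta_0}([k,k+Nm))\leq(4C)^N$. Hence $\limsup_\ell\ell^{-1}\log E^*_{\theta_0}(\ell)\leq m^{-1}\log4C$, and $m$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Proposition \ref{annealed}]
By Theorem \ref{baker} there exists $C_2$ such that $|\tau_k/\tau_{k'}-1|\geq L^{-C_2}$ whenever $0<|k-k'|\leq L$ and $L\geq2$. Put $m=\lceil2(C_2+1)\log L\rceil$, and let $(\log m)^2\leq f\leq m$.

If $R$ satisfies \eqref{exc}, then its polynomials satisfy $|1+\tau_kQ(b)/P(a)|\leq32a^m\leq32L^{-C_2-1}$. For large $L$, a given pair $(P,Q)$ can therefore serve at most one level in an interval of length $L$. So the number of exceptional levels in such an interval is at most
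\begin{equation}\label{number exc}
\sum_{i\leq2f}\binom{4m}{i}8^i\leq(44m/f)^{2f}.
\end{equation}

Let $\theta<\theta'\leq\theta_0$, and choose $\gamma$ so that $\wt w\leq w_{\theta'}$. We claim that for large $L$,
\begin{equation}\label{step}
E^*_{\theta'}(2m)\leq e^{\gamma f}\quad\textrm{implies}\quad E_\theta(J)\leq4C_*e^{\gamma f}
\end{equation}
for every interval $J$ of at most $L$ levels, none of which is exceptional.

By Lemmas \ref{weights}(2) and \ref{box}, the assumption gives $\wt E(2m)\leq4e^{\gamma f}$, and $\wt B(m)+e^{-\gamma f}\wt E(m)$ is bounded. Consider a relation at $k\in J$ of length $\ell\geq2m$. Its initial segment of length $2m$ either has more than $2f$ non-zero entries or has $|u|<a^{k+m}$. By Corollary \ref{pure}, in both cases $\kappa(k,\ell)\geq(42/\gamma)\log m$ when $L$ is large. Also $\kappa(k,\ell)\geq\chi(k,\ell)$. So $e^{-\gamma\kappa(k,\ell)/3}\leq m^{-7}e^{-\gamma\chi(k,\ell)/6}$. Proposition \ref{count} gives $\Theta(J)=O(m^{-7}(\log L)^6)$, which tends to $0$. Now \eqref{step} follows from Lemma \ref{decoding}.

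First take $\theta'=\theta_0$, $\theta=\theta_0/2$ and $f=\delta m$, with $\delta>0$ so small that \eqref{number exc} is at most $L^{1/40}$. Lemma \ref{pressure} verifies the assumption in \eqref{step}. Cutting at the exceptional levels and using Lemma \ref{weights}(3), we obtain
$$\log E^*_{\theta_0/2}(L)\leq L^{1/30}\quad\textrm{for all large }L.$$
Next take $\theta'=\theta_0/2$, $\theta=\theta_1:=\theta_0/4$ and $f=m^{1/20}$. The bound just proved verifies the assumption in \eqref{step}. For large $L$, both \eqref{number exc} and $4C_*e^{\gamma f}$ are at most $Z_0$. We delete the exceptional levels.
\end{proof}

\section{The entropy of the hidden digits}\label{entropy}

Put $\eta_0=2\theta_1$, and let $0\leq\eta\leq\eta_0$. Let $T$ be a random set containing each site independently with probability $\eta$. Let $\omega_j$ and $Y_j$ be uniform on $\{0,1\}$, and let $U_i$ be uniform on $[0,1]$. All these variables are independent. Put $X_j=\omega_j+Y_j$ if $j\in T$, and $X_j=\omega_j$ otherwise. For $k<n$ define
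$$O_{k,n}:=\sum_{\textrm{level of }j\,\geq\,k}X_j\rho_j+\sum_{i\geq n}U_ia^i.$$
This is the random sum observed to precision $2a^n$. Write $X[k]$ for the entries at level $k$, and let $H$ denote Shannon entropy. Define
$$h_\eta(k,n):=H(X[k]\mid O_{k,n},T).$$
For $I=[k_0,n)$ the chain rule gives
$$F_\eta(I):=H(X[I]\mid O_{k_0,n},T)=\sum_{k\in I}h_\eta(k,n).$$

We will use two monotonicity properties. First, $h_\eta(k,n)$ is non-increasing in $n$, because $O_{k,n}$ is $O_{k,n+1}$ plus an independent variable. Second, it is non-decreasing in $\eta$, because conditioning on $Y_j$ has the same effect as removing $j$ from $T$.

Given $T$ and $O_{k,n}$, call a sequence of digits \emph{compatible} if each digit is a possible value of $X_j$, and $O_{k,n}$ exceeds the corresponding sum by a number in $[0,2a^n]$. The true sequence is compatible.

For large $L$ we use the parameters
\begin{gather*}
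Z=\exp((\log L)^{1/10}),\qquad\lambda=(\log L)^{1/4},\\
K=\lceil(\log L)^2\rceil,\qquad p=\lfloor(\log L)^{2/5}\rfloor,\qquad L'=K^{p+1}.
\end{gather*}

\begin{lemma}\label{sqrt}
If $L$ is large and $I=[k_0,n)$ has at most $L$ levels, then $\sum_{k\in I}h_\eta(k,n)^{1/2}\leq Z$.
\end{lemma}

\begin{proof}
Let $k+\ell\leq n$. Suppose that the sequences compatible with $O_{k,n}$ do not all agree at level $k$. By \eqref{tail}, one of them differs from $X$ on $[k,k+\ell)$ by an admissible word $D$ that is non-zero at level $k$. By (H), $D$ is a relation, so $|D|\geq\chi(k,\ell)$.

For a fixed $D$, the probability that every $X_j+D_j$ is a possible digit equals $w_{\eta/4}(D)$. Choose $\gamma>0$ with $w_{\eta_0/4}(D)\leq e^{-2\gamma|D|}w_{\theta_1}(D)$. Since $X[k]$ takes at most nine values,
$$h_\eta(k,n)\leq(\log9)\,e^{-2\gamma\chi(k,\ell)}E_{\theta_1}([k,k+\ell)).$$

Delete levels from $I$ as in Proposition \ref{annealed}, and let $[k_1,n_1)$ be a maximal remaining interval. For $k$ in this interval, take $\ell$ to be the largest power of $2$ not exceeding $n_1-k$. By Proposition \ref{count}, the interval contributes $O(Z_0^{1/2}(\log L)^6)$ to our sum. There are at most $Z_0+1$ such intervals, and each deleted level contributes $O(1)$. The total is less than $Z$ for large $L$.
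\end{proof}

\begin{lemma}\label{derivative}
Let $I=[k_0,n)$ and $c_k=H(X[k]\mid O_{k_0,n},T)$. For almost every $\eta$,
$$\frac{d}{d\eta}F_\eta(I)\geq\frac1{17}\sum_{k\in I}c_k.$$
\end{lemma}

\begin{proof}
Fix a site $j$ with level in $I$, and fix $T\setminus\{j\}$. Then $O:=O_{k_0,n}=\rho_jX_j+W$, where $W$ has a density $f$ and is independent of $(\omega_j,Y_j)$. Let $H_1$ and $H_0$ be the values of $H(X_j\mid O)$ when $j\in T$ and when $j\notin T$. The entropy of the other digits given $O$ and $X_j$ is the same in both cases. So adding $j$ to $T$ increases $H(X[I]\mid O)$ by exactly $H_1-H_0$.

Put $f_i(x)=f(x-i\rho_j)$ and $\phi(x,y)=x\log\frac{x+y}{x}+y\log\frac{x+y}{y}$. The function $\phi$ is symmetric and increasing in each variable, and $H_0=\frac12\int\phi(f_0,f_1)$. When $j\in T$, expanding $H(\omega_j,Y_j\mid O)$ in two ways gives $H(Y_j\mid O)+H_0=H_1+\frac12\log2$. Hence
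$$H_1-H_0=\frac14\int\big(\phi(f_0+f_1,f_1+f_2)-\phi(f_1,f_1)\big).$$
Let $\psi(x,y)=\phi(x+y,y)-\phi(y,y)\geq0$. The integrand is at least $\psi(f_0,f_1)$ and at least $\psi(f_2,f_1)$. By translation, $\int\psi(f_2,f_1)=\int\psi(f_1,f_0)$. For $x\geq y$ we have $\psi(x,y)\geq y\log(27/16)\geq\phi(y,y)/3$, and so $\phi(x,y)\leq4\psi(x,y)$. Therefore
$$H_1-H_0\geq\frac18\int\big(\psi(f_0,f_1)+\psi(f_1,f_0)\big)\geq\frac1{32}\int\phi(f_0,f_1)=\frac{H_0}{16}.$$
Thus $H_1-H_0\geq\max\{H_0,H_1\}/17$.

Now vary $\eta$ only at the finitely many sites with level in $I$. The resulting derivative is the sum over these sites of the expectation of $H_1-H_0$. This is at least $\frac1{17}\sum_jH(X_j\mid O,T)\geq\frac1{17}\sum_kc_k$. Increasing $\eta$ at the later sites can only increase $F_\eta(I)$. Since $F_\eta(I)$ is monotone in $\eta$, it is differentiable almost everywhere, and the lemma follows.
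\end{proof}

We next show that $\sum c_k$ is much larger than the entropy created at most levels. For $0\leq r<p$, call $k$ \emph{$r$-resonant} if there is a non-zero $2$-bounded word $D$ on $[k-K^r,k+K^r]$ with $|\pi(D)|\leq16a^{k+K^{r+1}}$. Call $k$ \emph{$L$-bad} if it is $r$-resonant for more than $p/2$ values of $r$. Two $L$-bad levels are $r$-resonant for a common $r$. Applying Lemma \ref{baker pair} with $g=2K^r+1$ and $K/3$ in place of $K$, we find that for large $L$
\begin{equation}\label{bad}
\textrm{two $L$-bad levels are less than $L'$ apart or more than $L^3$ apart.}
\end{equation}

\begin{proposition}\label{key}
Let $L$ be large, and let $I=[k_0,n)$ have at most $L$ levels. Let $\mathcal G$ be the set of levels $k\in I$ with $k<n-L'$ that are not $L$-bad. Then for $0\leq\eta'<\eta\leq\eta_0$,
$$\sum_{k\in\mathcal G}h_{\eta'}(k,n)\leq\frac{34\,F_\eta(I)}{\lambda(\eta-\eta')}+\frac1Z.$$
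\end{proposition}

\begin{proof}
First fix a value of $\eta$. Regard $h_k=h_\eta(k,n)$ and $c_k$ as measures $h$ and $c$ on $\mathbb Z$ supported on $I$. Then $h_k\leq c_k$, and $h(I)\leq Z^2$ by Lemma \ref{sqrt}. For $k\in\mathcal G$ put $B_r=[k-K^r,k+K^r]$ and $W_r=(k+K^r,k+K^{r+1}]$.

Suppose that $k$ is not $r$-resonant. By \eqref{tail}, two compatible sequences that agree below $B_r$ and on $W_r$ must also agree on $B_r$. Now $h(B_r)$ is the entropy of the digits in $B_r\cap I$ given $O_{k_0,n}$, $T$ and the earlier digits. Hence
\begin{equation}\label{emit}
h(B_r)\leq H(X[W_r]\mid O_{k_0,n},T)\leq c(W_r).
\end{equation}

Let $\mathcal G_1$ be the set of $k\in\mathcal G$ such that $c(B_r)>\lambda h(B_r)$ for some $0\leq r\leq p$. A finite family of intervals has a subfamily with the same union that covers each point at most twice. So $h(\mathcal G_1)\leq2c(I)/\lambda$.

If $k\in\mathcal G\setminus\mathcal G_1$, then \eqref{emit} gives
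$$c(B_{r+1})\geq c(B_r)+h(B_r)\geq(1+1/\lambda)\,c(B_r)$$
for at least $p/2$ values of $r$. Therefore $h_k(1+1/\lambda)^{p/2}\leq c(B_p)\leq\lambda Z^2$. Since $p/\lambda$ has order $(\log L)^{3/20}$, this forces $h_k\leq Z^{-4}$. By Lemma \ref{sqrt}, $h(\mathcal G\setminus\mathcal G_1)\leq Z^{-2}\sum h_k^{1/2}\leq1/Z$.

Combining these bounds with Lemma \ref{derivative}, we get for almost every $\eta$
$$\sum_{k\in\mathcal G}h_\eta(k,n)\leq\frac{34}\lambda\,\frac d{d\eta}F_\eta(I)+\frac1Z.$$
The set $\mathcal G$ does not depend on $\eta$. Integrate from $\eta'$ to $\eta$, and use the fact that the left side and $F_\eta(I)$ are non-decreasing in $\eta$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{cover}}\label{proofs}

Fix a large integer $n_0$, and put $L_i=2^{n_i}$, where $n_{i+1}=n_i^2$. We write $Z_i$, $\lambda_i$ and $L_i'$ for the parameters attached to $L=L_i$. If $n_0$ is large, then $L_i'\leq L_{i-1}/2$ for all $i\geq1$.

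\begin{proposition}\label{bounded}
There exists $C_3$ such that the following holds for all $\tau$, $k_0$ and $q\geq1$.
\begin{enumerate}
\item There exists $n$ with $L_q/2<n-k_0\leq L_q$ and $F_0([k_0,n))\leq C_3$.
\item For every $n$ with $0<n-k_0\leq L_q$ we have $F_0([k_0,n))\leq C_3q$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1. A bound with noise.} Let $\Phi_\eta(L)$ be the supremum of $F_\eta(I)$ over all $\tau$ and all $I$ with $|I|\leq L$. In Proposition \ref{key}, the set $I\setminus\mathcal G$ is covered by two subintervals of at most $L'$ levels, by \eqref{bad}. By monotonicity in $n$, each contributes at most $\Phi_\eta(L')$ to $F_{\eta'}(I)$. Taking $\eta'=\eta-68/\lambda$, we obtain
$$\Phi_{\eta'}(L)\leq\tfrac12\Phi_\eta(L)+2\Phi_\eta(L')+1.$$
By Lemma \ref{sqrt}, $\Phi_\eta(L)\leq Z^2$. After $\lceil2\log_2Z\rceil$ iterations we get
$$\Phi_{\eta''}(L)\leq4\Phi_\eta(L')+3,\quad\textrm{where }\eta''=\eta-300(\log L)^{-3/20},$$
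provided that $\eta''\geq0$. Choose $n_0$ so large that $300\sum_{i\geq1}(\log L_i)^{-3/20}\leq\eta_0/2$. Start with $\eta=\eta_0$ and apply this inequality with $L=L_1,L_2,\ldots$ in turn. This gives $\Phi_{\eta_0/2}(L_i)=O(4^i)$.

\smallskip
\noindent\textbf{Step 2. Removing the noise.} Apply Proposition \ref{key} with $L=L_i$, $\eta=\eta_0/2$ and $\eta'=0$. It gives
\begin{equation}\label{eps}
\sum_{k\in\mathcal G}h_0(k,n)\leq\varepsilon_i,\quad\textrm{where }\varepsilon_i=O(4^i/\lambda_i)+1/Z_i.
\end{equation}
Note that $\sum_i\varepsilon_i<\infty$.

\smallskip
\noindent\textbf{Step 3. Bad levels.} Let $\Psi_i$ be the supremum of $\sum_{k\in J}h_0(k,n)$ over all $\tau$, all intervals $J$ with $|J|\leq L_i/2$, and all $n\geq\min J+L_i$. By monotonicity it suffices to consider $n=\min J+L_i$. For $i\geq1$, apply \eqref{eps} to $I=[\min J,n)$. The levels of $J$ outside $\mathcal G$ are $L_i$-bad. By \eqref{bad} they lie in a subinterval of $J$ with at most $L_{i-1}/2$ levels. Hence $\Psi_i\leq\varepsilon_i+\Psi_{i-1}$, and so $\Psi:=\sup_i\Psi_i$ is finite.

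\smallskip
\noindent\textbf{Step 4. The choice of $n$.} Apply \eqref{eps} to $I=[n-L_i,n)$. The sum of $h_0(k,n)$ over $k\in[n-L_i,n-L_{i-1})$ is at most $\varepsilon_i$ if $I$ contains no $L_i$-bad level. By Step 3 it is at most $\varepsilon_i+\Psi$ in any case. So for $n-k_0\leq L_q$,
$$F_0([k_0,n))\leq L_0\log4+\sum_i\varepsilon_i+\Psi\cdot\#\{1\leq i\leq q:[n-L_i,n)\textrm{ contains an $L_i$-bad level}\}.$$
This proves (2).

For (1), consider the $L_q/2$ values of $n$ with $L_q/2<n-k_0\leq L_q$. By \eqref{bad}, for each $1\leq i<q$ the interval $[n-L_i,n)$ contains an $L_i$-bad level for at most $2L_i(L_q/L_i^3+2)$ of them. If $n_0$ is large, the sum of these numbers over $i<q$ is less than $L_q/2$. So for some $n$ only the index $i=q$ can be counted.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cover}]
It suffices to treat $\Gamma_\tau$, for $\tau$ in a compact subset of $(0,\infty)$, and $r=a^n$. Choose $k_0$, uniformly in $\tau$, so that every site of level at least $k_0$ occurs in the definition of $\Gamma_\tau$. Take $\eta=0$ and $I=[k_0,n)$. Then
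$$H(X[I])=sn\log(1/a)+O(1).$$
The variable $O_{k_0,n}$ lies in $\Gamma_\tau+[0,2a^n]$. Its differential entropy is therefore at most $\log(3a^nN_{a^n}(\Gamma_\tau))$. Given $X[I]$, it still contains the independent summand $U_na^n$, so its conditional differential entropy is at least $\log a^n$. Computing the mutual information of $X[I]$ and $O_{k_0,n}$ in two ways, we get
$$\log(3N_{a^n}(\Gamma_\tau))\geq H(X[I])-F_0(I).$$
Thus $N_{a^n}(\Gamma_\tau)\geq c\,a^{-sn}e^{-F_0(I)}$ for a constant $c>0$. Part (1) follows from Proposition \ref{bounded}(1). The least $q\geq1$ with $L_q\geq n-k_0$ satisfies $2^q=O(\log\log n)$, so part (2) follows from Proposition \ref{bounded}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $A=C_a+tC_b$. By Theorem \ref{cover}(1), there exists $c>0$ such that for arbitrarily small $r$ there are at least $cr^{-s}$ disjoint balls of radius $r$ centred in $A$. So the $s$-dimensional packing premeasure of $A$ is positive.

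The image of the natural measure on $C_a\times C_b$ gives mass at least a constant times $r^s$ to every ball of radius $r\leq1$ centred in $A$. So the premeasure is also finite. Feng, Hua and Wen \cite{FHW} proved that if a compact subset of Euclidean space has finite packing premeasure, then its packing measure equals its premeasure. Hence $0<\mathcal P^s(A)<\infty$.
\end{proof}

\section{Final discussion}\label{final}

\begin{example}
The sets $C_{1/4}+C_{1/5}$, $C_{1/3}+C_{1/7}$ and $C_{2/5}+C_{1/20}$ have dimensions $0.930\ldots$, $0.987\ldots$ and $0.987\ldots$ respectively. Each has zero Hausdorff measure in its dimension by \cite{Ero}. Each has positive and finite packing measure by Theorem \ref{main}.
\end{example}

The irrationality of $\log a/\log b$ cannot be dropped. If this ratio is rational, then $C_a+C_b$ has dimension less than $s$ \cite{PS}.

We do not know whether (H) is needed. Algebraicity enters through Theorems \ref{baker} and \ref{evertse}, and through the count of carries. The second part of (H) ensures that the noise of Section \ref{entropy} creates no exact overlaps. Since Theorem \ref{evertse} is ineffective, our proof gives no numerical lower bound for the packing measure. We finish with three questions.
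\begin{itemize}
\item Does Theorem \ref{main} hold for all real $a,b\in(0,1/2)$ with $s<1$ and $\log a/\log b$ irrational?
\item Is the restriction of $\mathcal P^s$ to $C_a+C_b$ a constant multiple of the convolution of the two natural measures?
\item How quickly can $r^sN_r(C_a+tC_b)$ tend to zero along a sequence of scales?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{Bak} A. Baker, \emph{A sharpening of the bounds for linear forms in logarithms II}, Acta Arith. 24 (1973), 33--36.

\bibitem{CFMZ} G. Cheng, X. Fang, X. Ma and H. Zhang, \emph{Absolute continuity and sharp $L^r$ thresholds for rational Bernoulli convolutions}, arXiv:2612.33422.

\bibitem{Ero} K. I. Ero\u{g}lu, \emph{On the arithmetic sums of Cantor sets}, Nonlinearity 20 (2007), 1145--1161.

\bibitem{Eve} J.-H. Evertse, \emph{On sums of $S$-units and linear recurrences}, Compositio Math. 53 (1984), 225--244.

\bibitem{FHW} D.-J. Feng, S. Hua and Z.-Y. Wen, \emph{Some relations between packing premeasure and packing measure}, Bull. London Math. Soc. 31 (1999), 665--670.

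\bibitem{FS} J. Fr\"ohlich and T. Spencer, \emph{The phase transition in the one-dimensional Ising model with $1/r^2$ interaction energy}, Comm. Math. Phys. 84 (1982), 87--101.

\bibitem{HS} M. Hochman and P. Shmerkin, \emph{Local entropy averages and projections of fractal measures}, Ann. of Math. 175 (2012), 1001--1059.

\bibitem{MMU} C. M\'easson, A. Montanari and R. Urbanke, \emph{Maxwell construction: the hidden bridge between iterative and maximum a posteriori decoding}, IEEE Trans. Inform. Theory 54 (2008), 5277--5307.

\bibitem{NPS} F. Nazarov, Y. Peres and P. Shmerkin, \emph{Convolutions of Cantor measures without resonance}, Israel J. Math. 187 (2012), 93--116.

\bibitem{Orp} T. Orponen, \emph{On the packing measure of self-similar sets}, Nonlinearity 26 (2013), 2929--2934.

\bibitem{Sixty} Y. Peres, W. Schlag and B. Solomyak, \emph{Sixty years of Bernoulli convolutions}, Fractal Geometry and Stochastics II, Progr. Probab. 46, Birkh\"auser, 2000, 39--65.

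\bibitem{PS} Y. Peres and P. Shmerkin, \emph{Resonance between Cantor sets}, Ergodic Theory Dynam. Systems 29 (2009), 201--221.

\bibitem{PSS} Y. Peres, K. Simon and B. Solomyak, \emph{Self-similar sets of zero Hausdorff measure and positive packing measure}, Israel J. Math. 117 (2000), 353--379.

\bibitem{Shm} P. Shmerkin, \emph{On Furstenberg's intersection conjecture, self-similar measures, and the $L^q$ norms of convolutions}, Ann. of Math. 189 (2019), 319--391.

\bibitem{Ste} C. L. Stewart, \emph{On the representation of an integer in two different bases}, J. Reine Angew. Math. 319 (1980), 63--72.

\bibitem{Wal} M. Waldschmidt, \emph{Diophantine Approximation on Linear Algebraic Groups}, Grundlehren Math. Wiss. 326, Springer, 2000.

\end{thebibliography}

\end{document}
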